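\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand\ric{\operatorname{Ric}}
\newcommand\supp{\operatorname{supp}}
\newcommand\tr{\operatorname{tr}}
\numberwithin{equation}{section}

\begin{document}
\title[Connected sums and prescribed $Q$-curvature]{Connected sums and prescribed $Q$-curvature on arbitrary manifolds of dimension at least five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the connected sum of any two closed manifolds of dimension $n\geq5$ carries a metric of constant $Q$-curvature $\nu$, for every real number $\nu$. A metric of constant $Q$-curvature $\nu$ on either summand can be left exactly unchanged outside an arbitrarily small ball. No nondegeneracy or positivity assumption is needed. More generally, any smooth change of the $Q$-curvature can be produced by changing the metric only near its support. In particular, every smooth function on a manifold of dimension $n\geq5$ is the $Q$-curvature of a complete metric.
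\end{abstract}
\maketitle

\section{Introduction}\label{intro}
By the solution of the Yamabe problem, every closed manifold carries a metric of constant scalar curvature (see \cite{LP87}), although the topology restricts the sign of the constant. Such metrics can also be built on a connected sum from metrics on the summands, as in the work of Joyce \cite{Joy03} and of Mazzeo, Pollack and Uhlenbeck \cite{MPU95}. Corvino \cite{Cor00} showed that, under a nondegeneracy condition, small localized changes of the scalar curvature are produced by localized changes of the metric.

The fourth-order counterparts of the scalar curvature and the conformal Laplacian are Branson's $Q$-curvature $Q_g$ and the Paneitz operator $P_g$. For these, Lin \cite[Theorem 1]{Lin15} proved the following connected sum theorem. Let $(M,g_2)$ and $(N,g_1)$ be closed manifolds of dimension $n\geq6$ with $Q_{g_2}\equiv\nu$, and assume that

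\noindent (i) the operator $P_{g_2}-\frac{n+4}{2}\nu$ is invertible;\\
(ii) the operator $P_{g_1}$ has a positive Green's function.

\noindent Then $M\#N$ has a metric of constant $Q$-curvature $\nu$. She also indicated the modifications needed for $n=5$.

Since then, Gursky and Malchiodi \cite{GM15} and Hang and Yang \cite{HY16} have found metrics of constant positive $Q$-curvature, for $n\geq 5$, in conformal classes that have positive Yamabe invariant and contain a metric with $Q\geq0$, $Q\not\equiv0$. By work of Gursky, Hang and Lin \cite{GHL16} and of Li \cite{Li26a}, it suffices that the Yamabe invariant and the Paneitz operator be positive. These results apply only to manifolds that admit positive scalar curvature.

Less is known when the conformal class may vary. Lin and Yuan \cite{LY16} proved that $g\mapsto Q_g$ is locally surjective on a closed manifold near any metric at which the adjoint of its linearization is injective. They deduced that every function is a $Q$-curvature if some such metric has $Q\equiv0$. They also proved that a metric on the torus with $Q\geq0$ is flat if it is $C^2$-close to a flat metric or locally conformally flat. Cruz and Cruz \cite{CC19} prescribed arbitrary functions on certain open manifolds, without completeness. Li \cite{Li26b} constructed complete metrics with $Q>0$ on all open four-manifolds.

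In this paper we remove every hypothesis from the connected sum theorem, and we make the gluing local. All manifolds are smooth and without boundary, and all metrics are smooth.

\begin{theorem}\label{Thm1}
Let $M$ and $N$ be closed connected manifolds of dimension $n\geq5$ and let $\nu\in\mathbb R$. Then $M\#N$ admits a metric $\tilde g$ with constant $Q$-curvature $\nu$.

Moreover, let the connected sum be formed inside open balls $B\subset M$ and $B'\subset N$, which may be arbitrarily small. If $g_2$ is a metric on $M$ with $Q_{g_2}=\nu$ near $M\setminus B$, we can take $\tilde g=g_2$ on $M\setminus B$. If in addition $g_1$ is a metric on $N$ with $Q_{g_1}=\nu$ near $N\setminus B'$, we can at the same time take $\tilde g=g_1$ on $N\setminus B'$.
\end{theorem}

This follows from a general deformation theorem.

\begin{theorem}\label{Thm2}
Let $(X,g)$ be a Riemannian manifold of dimension $n\geq5$, not necessarily compact. Let $f\in C^\infty(X)$ and let $\Omega$ be an open set containing $\supp(Q_g-f)$. For every $p\in[1,2)$ and $\epsilon>0$ there is a metric $\tilde g$ such that
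\[
Q_{\tilde g}=f\ \text{ on }X,\qquad \tilde g=g\ \text{ on }X\setminus\Omega,
\]
and
\[
C_n^{-1}g\leq\tilde g\leq C_ng,\qquad \|\tilde g-g\|_{W^{2,p}(X,g)}<\epsilon,
\]
where $C_n$ depends only on $n$.
\end{theorem}

Taking $g$ complete and $\Omega=X$, we obtain the following.

\begin{cor}\label{Cor1}
On any manifold of dimension $n\geq5$, every smooth function is the $Q$-curvature of a complete metric. In particular, every closed manifold of dimension $n\geq5$, the torus included, has metrics of constant positive, zero and negative $Q$-curvature.
\end{cor}

To our knowledge it was not known that every such closed manifold has a metric of constant $Q$-curvature, or one of positive $Q$-curvature.

The proof first raises the $Q$-curvature above $f$ and then lowers it exactly to $f$. It consists of three propositions. Let $g_E$ be the Euclidean metric and $B_s=\{|x|<s\}\subset\mathbb R^n$. The value of $C_n$ may change from one statement to the next.

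\begin{prop}\label{p1}
Let $n\geq5$. There are $\eta>0$, a metric $\gamma$ on $\mathbb R^n$ with $\gamma-g_E$ compactly supported in $B_1$, and a smooth function $U\geq0$ supported in $\overline{B_2}$, with the following property. If $\|g-g_E\|_{C^4(B_3)}\leq\eta$, then
\[
g^\sharp=(1+U)^{\frac4{n-4}}(g+\gamma-g_E)
\]
satisfies $C_n^{-1}g\leq g^\sharp\leq C_ng$ and $Q_{g^\sharp}\geq Q_g$ on $B_3$, and $Q_{g^\sharp}\geq\eta$ on $\overline{B_1}$.
\end{prop}

In the next two propositions $X$ is closed of dimension $n\geq5$, $f\in C^\infty(X)$, $p\in[1,2)$ and $\epsilon>0$. We fix $\phi\in C^\infty(X)$ with $d\phi\neq0$ on the possibly empty set $\{\phi=0\}$, and put $D=\{\phi>0\}$. We call a metric $g$ \emph{admissible} if $Q_g=f$ on $X\setminus D$ and
\begin{equation}\label{adm}
Q_g-f=\phi^{-8}e^{-1/\phi}q_0\quad\text{on }D,
\end{equation}
where $q_0$ is smooth and positive on $\overline D$.

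\begin{prop}\label{p2}
If $\supp(Q_g-f)\subset D$, there is an admissible metric $\hat g$ with $\hat g=g$ on $X\setminus D$, $C_n^{-1}g\leq\hat g\leq C_ng$ and $\|\hat g-g\|_{W^{2,p}}<\epsilon$.
\end{prop}

\begin{prop}\label{p3}
If $g$ is admissible, there is a metric $\tilde g$ with $Q_{\tilde g}=f$ on $X$, $\tilde g=g$ on $X\setminus D$ and $\|\tilde g-g\|_{C^1}+\|\tilde g-g\|_{W^{2,p}}<\epsilon$.
\end{prop}

\noindent\textbf{Remark 1.}
Both theorems fail for $n=4$, and Theorem \ref{Thm2} fails for $p=2$; see Remark 4. We change the conformal class inside $\Omega$ and impose no sign on the scalar curvature. Thus we make no claim about existence in a given conformal class.

\medskip
\noindent\textbf{Remark 2.}
Several ideas come from second-order curvature problems. Inserting many small copies of one local model, with conformal barriers of the form $e^{-t/\phi}$, is Lohkamp's strategy for negative Ricci curvature \cite{Loh94}. The dominance of the term $|\nabla\phi|^4$ in \eqref{barrier} below is also used in \cite{Li26b}. Lohkamp \cite{Loh99} showed that scalar curvature can be lowered by an approximately prescribed amount, and Aliouane, Rifford and Theilli\`ere \cite{ART25} reproved this with rapid oscillations in the manner of Nash. Wan \cite{Wan26} combined such oscillations with a global conformal correction and an amplitude parameter to obtain exactly constant scalar curvature.

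There are two new ingredients. One is the model of Proposition \ref{p1}, whose analogue for scalar curvature is excluded by the positive mass theorem. The other is the exact and localized correction in Proposition \ref{p3}. There we invert the linearized operator only up to a smoothing operator, and absorb the smooth remainder in the amplitude of the oscillations. This replaces the nondegeneracy condition.

\medskip
The paper is organized as follows. Section \ref{pre} collects the formulas we need. Section \ref{model} proves Proposition \ref{p1}, and Section \ref{app} constructs the approximate metric of Proposition \ref{p2}. In Section \ref{main} we set up weighted spaces, study the linearized operator, prove Proposition \ref{p3} by a fixed point argument, and deduce the two theorems.

\section{Gluing Construction}\label{gluing}

\subsection{Background material}\label{pre}
Put $\kappa=\frac{n-4}2$ and $\sigma=\frac{n+4}{n-4}$. Let
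\[
J_g=\frac{R_g}{2(n-1)},\qquad A_g=\frac{\ric_g-J_gg}{n-2},\qquad T_g=4A_g-(n-2)J_gg .
\]
With $\Delta=\operatorname{div}\nabla$, the $Q$-curvature and the Paneitz operator are
\[
Q_g=-\Delta J_g+\frac n2J_g^2-2|A_g|^2,\qquad
P_gu=\Delta^2u+\operatorname{div}(T_g\nabla u)+\kappa Q_gu .
\]
They satisfy $Q_{r^2g}=r^{-4}Q_g$ for constants $r>0$, and
\begin{equation}\label{conf}
P_gu=\kappa\,Q_{g'}\,u^\sigma\qquad\text{if }g'=u^{\frac4{n-4}}g .
\end{equation}
For a compactly supported test function $\omega$, integration by parts gives
\begin{align}\label{weak}
\int\omega P_gu\,dV_g=\int\Big\{&\Delta u\,\Delta\omega-T_g(\nabla u,\nabla\omega)-\kappa J_g\Delta(u\omega)\\
&+\kappa\Big(\frac n2J_g^2-2|A_g|^2\Big)u\omega\Big\}\,dV_g.\notag
\end{align}
The right side contains only two derivatives of the metric.

Let $\phi$ be smooth and $t\geq1$. On $\{\phi>0\}$ we have
\begin{equation}\label{barrier}
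P_g(e^{-t/\phi})=t^4\phi^{-8}e^{-t/\phi}\big(|\nabla\phi|^4+t^{-1}\phi\,b_t\big).
\end{equation}
Here $b_t$ is smooth across $\{\phi=0\}$, and is bounded independently of $t$ in terms of the $C^4$ norms of $\phi$, $g$ and $g^{-1}$. Indeed, a derivative of order $j$ of $e^{-t/\phi}$ is a sum of smooth multiples of $t^k\phi^{-j-k}e^{-t/\phi}$ with $k\leq j$. The terms with $j=k=4$ give $|\nabla\phi|^4$, and all others have $k\leq3$ and $j+k\leq7$.

\subsection{A local model with positive $Q$-curvature}\label{model}
The model rests on a strong failure of the maximum principle.

\begin{lemma}\label{L1}
Let $n\geq5$. There are a metric $\gamma$ on $\mathbb R^n$, with $\gamma-g_E$ compactly supported in $B_1$, and a function $\beta\in C_c^\infty(B_1)$ such that $\beta\geq0$, $P_\gamma\beta\geq0$ and $P_\gamma\beta(0)>0$.
\end{lemma}

\begin{proof}
Let $Y$ be a closed orientable hyperbolic three-manifold, for example the Seifert--Weber space. Every closed orientable three-manifold embeds smoothly in $\mathbb R^5$ \cite{Hir61}. The normal bundle of such an embedding is an oriented plane bundle with zero Euler class \cite[\S11]{MS74}, so it is trivial. After a translation and a dilation, we can therefore identify $Y\times\mathbb R^{n-3}$ with an open subset of $B_1\subset\mathbb R^n$ in such a way that the origin lies in $Y\times\{0\}$.

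The product metric on $Y\times\mathbb R^{n-3}$ has $R=-6$ and $|\ric|^2=12$. Hence
\[
J=-\frac3{n-1},\qquad |A|^2=\frac{12-(3n-4)J^2}{(n-2)^2},\qquad
Q=\frac{3(n-4)^2(3n-4)}{2(n-1)^2(n-2)^2}>0 .
\]
On the Euclidean factor $T$ is multiplication by $c_1=-\big(\frac4{n-2}+n-2\big)J>0$. Thus on functions of $y\in\mathbb R^{n-3}$ the Paneitz operator is
\[
\Delta_y^2+c_1\Delta_y+c_2,\qquad c_2=\kappa Q>0.
\]

Let $\beta_0(y)=e^{-1/(1-|y|^2)}$ for $|y|<1$ and $\beta_0(y)=0$ otherwise. By the computation leading to \eqref{barrier}, there is $s_0<1$ such that $\Delta\beta_0$ and $\Delta^2\beta_0$ are positive for $s_0\leq|y|<1$. For $|y|\leq s_0$ the function $\beta_0$ has a positive lower bound. So for small $s>0$,
\[
s^4\Delta^2\beta_0+c_1s^2\Delta\beta_0+c_2\beta_0>0\qquad\text{for all }|y|<1 .
\]
Set $\beta=\beta_0(sy)$. Its support is compact because $Y$ is closed. Take for $\gamma$ any metric equal to the product metric near $\supp\beta$ and to $g_E$ outside a compact subset of $B_1$.
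\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Take $\gamma$ and $\beta$ from Lemma \ref{L1}, and $s\in(0,1)$ with $P_\gamma\beta>0$ on $\overline{B_s}$. Let $V=e^{-t/(4-|x|^2)}$ on $B_2$, extended by zero. By \eqref{barrier} we can fix $t$ so large that $P_\gamma V\geq V$ on $B_3\setminus B_s$, and $P_gV\geq V$ on $B_3\setminus B_1$ for all $g$ in a fixed $C^4$ neighborhood of $g_E$.

For $C_1$ large, $P_\gamma(V+C_1\beta)>0$ on $\overline{B_1}$. Then for $C_2$ large, the function $U=C_2(V+C_1\beta)$ satisfies $P_\gamma(1+U)>0$ on $\overline{B_1}$. By \eqref{conf}, $g_E^\sharp$ has positive $Q$-curvature on $\overline{B_1}$. If $\eta$ is small, it follows by continuity that $g^\sharp$ is a metric uniformly equivalent to $g$, and that $Q_{g^\sharp}\geq\max(\eta,Q_g)$ on $\overline{B_1}$.

Outside $B_1$ we have $\gamma=g_E$ and $U=C_2V$. Since $0\leq(1+U)^\sigma-1\leq CU$ and $|Q_g|\leq C\eta$, for small $\eta$ we get there
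\[
P_g(1+U)\geq\kappa Q_g+U\geq\kappa Q_g(1+U)^\sigma .
\]
By \eqref{conf} this says that $Q_{g^\sharp}\geq Q_g$.
\end{proof}

\subsection{The approximate metric}\label{app}
We now use a conformal change to concentrate the deficit of $Q$-curvature in many small balls, and then insert the model in each of them.

\begin{proof}[Proof of Proposition \ref{p2}]
\emph{Step 1: a collar of $\partial D$.}
Let $V=e^{-1/\phi}$ on $D$, extended by zero, and let $g^{(s)}=(1+sV)^{4/(n-4)}g$ for $0<s\leq1$. Near $\partial D$ we have $Q_g=f$. There, \eqref{conf} and \eqref{barrier} give, inside $D$,
\begin{align*}
\kappa(1+sV)^\sigma(Q_{g^{(s)}}-f)&=sP_gV-\kappa f\big((1+sV)^\sigma-1\big)\\
&=s\phi^{-8}V\big(|\nabla\phi|^4+\phi\,b\big),
\end{align*}
with $b$ smooth up to $\partial D$ and bounded independently of $s$. So there is $c>0$ such that every $g^{(s)}$ satisfies the admissibility conditions on $\{\phi\leq3c\}$. Since $g^{(s)}\to g$ smoothly as $s\to0$, we may replace $g$ by $g^{(s)}$ for a small fixed $s$.

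The compact set $\{\phi\geq c,\ Q_g\leq f\}$ now lies in $\{\phi>3c\}$. Choose $F\in C_c^\infty(\{\phi>3c\})$ with $F\geq0$ and
\begin{equation}\label{F}
\kappa(Q_g-f)+F>0\qquad\text{on }\{\phi\geq c\}.
\end{equation}

\emph{Step 2: concentration.}
Since $p<2$ we can fix $\theta$ with $\frac n{n-2p}<\theta<\frac n{n-4}$. For small $\ell>0$ put $\rho=\ell^\theta$. As $\ell\to0$,
\begin{equation}\label{scales}
\rho/\ell\to0,\qquad \ell^n\rho^{4-n}\to0,\qquad \ell^{-n}\rho^{n-2p}\to0 .
\end{equation}
Let $\{x_i\}$ be a maximal $\ell$-separated subset of $\supp F$. It has $O(\ell^{-n})$ points. Divide $\supp F$ into Borel sets $X_i\subset B(x_i,\ell)$. Using rescaled bump functions, choose $\mu_i\in C_c^\infty(B(x_i,\rho))$ with
\[
\mu_i\geq0,\qquad\int\mu_i\,dV=\int_{X_i}F\,dV\leq C\ell^n,\qquad \mu_i+\rho|\nabla\mu_i|\leq C\ell^n\rho^{-n}.
\]
Then $\mu=\sum\mu_i$ has the same integral as $F$, and $\mu\,dV\to F\,dV$ weakly as measures.

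Fix $\Lambda\in\mathbb R$ such that $P_g+\Lambda$ is invertible, and solve
\[
(P_g+\Lambda)z=F-\mu .
\]
We claim that, as $\ell\to0$,
\begin{equation}\label{z}
\sum_{j=0}^4\rho^j\|\nabla^jz\|_{C^0(X)}+\|z\|_{W^{2,2}(X)}+\|z\|_{C^4(\{\phi\leq2c\})}\to0 .
\end{equation}
The inverse of $P_g+\Lambda$ is a pseudodifferential operator of order $-4$. Its kernel $G(x,y)$ is therefore smooth off the diagonal and satisfies $|G(x,y)|\leq Cd(x,y)^{4-n}$. As $F$ and $\mu$ are supported in $\{\phi>3c\}$, weak convergence shows that the last term in \eqref{z} tends to zero.

To bound $\|z\|_{C^0}$, fix a small $r>0$, let $\ell<r$ and let $x\in X$. At most one $x_i$ has $d(x,x_i)<\ell/2$, and for that one $\int d(x,y)^{4-n}\mu_i(y)\,dV\leq C\ell^n\rho^{4-n}$. For all the others,
\[
\int d(x,y)^{4-n}\mu_i(y)\,dV\leq C\ell^nd(x,x_i)^{4-n}\leq C\int_{B(x_i,\ell/2)}d(x,y)^{4-n}\,dV .
\]
The balls $B(x_i,\ell/2)$ are disjoint, so
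\[
\int_{B(x,r)}|G(x,y)|\,(F+\mu)(y)\,dV\leq Cr^4+C\ell^n\rho^{4-n}.
\]
Split $G$ by a cutoff into a part supported in $\{d<r\}$ and a smooth kernel. By weak convergence, the contribution of the smooth kernel to $z$ tends to zero uniformly. Hence $\limsup\|z\|_{C^0}\leq Cr^4$, and since $r$ is arbitrary, $\|z\|_{C^0}\to0$.

Interior Schauder estimates on balls of radius $\rho$ now give, for $j\leq4$,
\[
\rho^j\|\nabla^jz\|_{C^0}\leq C\big(\|z\|_{C^0}+\rho^4+\ell^n\rho^{4-n}\big)\to0 .
\]
G\aa rding's inequality gives
\[
\|z\|_{W^{2,2}}^2\leq C\|z\|_{C^0}\|F-\mu\|_{L^1}+C\|z\|_{L^2}^2\to0 .
\]
This proves \eqref{z}.

Let $\chi$ be a fixed cutoff with $\chi=0$ on $\{\phi\leq c\}$ and $\chi=1$ on $\{\phi\geq2c\}$. Put $u=1+\chi z$ and $g'=u^{4/(n-4)}g$. By \eqref{z} and the interpolation inequality
\begin{equation}\label{GN}
\|\nabla\xi\|_{L^4}^2\leq C\|\xi\|_{L^\infty}\|\nabla^2\xi\|_{L^2},
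\end{equation}
we have $g'\to g$ in $C^0\cap W^{2,2}$. Moreover, uniformly on $X$,
\[
\kappa u^\sigma(Q_{g'}-f)=P_gu-\kappa fu^\sigma=\kappa(Q_g-f)+F-\mu+o(1).
\]
By \eqref{F}, for small $\ell$ we have $Q_{g'}>f$ on $\{\phi\geq c\}\setminus\bigcup_iB(x_i,\rho)$.

\emph{Step 3: insertion of the model.}
For small $\ell$ the balls $B(x_i,3\rho)$ are disjoint and lie in $\{\phi>3c\}$. Identify each of them with $B_3$ by $y\mapsto\exp_{x_i}(\rho y)$. By \eqref{z}, $\rho^{-2}g'\to g_E$ in $C^4(B_3)$, uniformly in $i$. Define $\hat g=\rho^2(\rho^{-2}g')^\sharp$ on these balls and $\hat g=g'$ elsewhere.

By Proposition \ref{p1}, $Q_{\hat g}\geq Q_{g'}$ everywhere and $Q_{\hat g}\geq\eta\rho^{-4}>f$ on each $B(x_i,\rho)$. So $Q_{\hat g}>f$ on $\{\phi\geq c\}$. Since $\hat g=g$ on $\{\phi\leq c\}$, the metric $\hat g$ is admissible. It is equivalent to $g$ with a constant depending only on $n$. Finally $|\nabla^j(\hat g-g')|\leq C\rho^{-j}$ on the balls for $j\leq2$, so by \eqref{scales}
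\[
\|\hat g-g'\|_{W^{2,p}}^p\leq C\ell^{-n}\rho^{n-2p}\to0.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{main}
Until the end of Section \ref{fix}, $g$ is an admissible metric on the closed manifold $X$. On $D$ we put
\[
q=Q_g-f,\qquad w=e^{-1/(2\phi)},\qquad L=\phi^8\big(P_g-\kappa q-\kappa\sigma f\big).
\]
Thus $0<w<1$, and $\phi^8q=w^2q_0$ by \eqref{adm}. We look for a solution of the form
\[
\tilde g=(1+v)^{\frac4{n-4}}(g+h),
\]
where the rapidly oscillating tensor $h$ lowers the $Q$-curvature on average by $q(1+\tau)$. The unknowns are the two functions $v$ and $\tau$, and the linearized operator will be $(v,\tau)\mapsto Lv-\kappa w^2q_0\tau$.

\subsection{Weighted spaces on $D$}\label{spaces}
Let $c>0$ be small. Choose a maximal family of points $x_i\in D$ for which the balls $B(x_i,r_i/3)$, with $r_i=c\,\phi(x_i)^2$, are disjoint. Put $D_i=B(x_i,4r_i)$ and $w_i=w(x_i)$. Write $l\sim i$ if $D_l\cap D_i\neq\emptyset$.

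The function $c\phi^2$ has Lipschitz constant $O(c)$. So for small $c$ the usual Whitney covering argument shows the following. The balls $B(x_i,r_i)$ cover $D$. The $D_i$ are relatively compact in $D$ and locally finite in $D$. For some $m$, each $i$ has at most $m$ indices $l\sim i$. Also $\sum r_i^n<\infty$, and $w_i\to0$ if there are infinitely many balls.

We identify $D_i$ with $B_4$ by $y\mapsto\exp_{x_i}(r_iy)$. All norms on $D_i$ are taken in these coordinates, and distributions are paired with test functions using the volume form of $r_i^{-2}g$. In these coordinates $\phi-\phi(x_i)$ is $O(c\,\phi(x_i)^2)$ in every $C^j$. Hence as $c\to0$,
\begin{equation}\label{unif}
r_i^{-2}g\to g_E,\qquad\phi/\phi(x_i)\to1,\qquad w/w_i\to1,\qquad c^4L\to\Delta_{g_E}^2
\end{equation}
in every $C^j(B_4)$, uniformly in $i$. The last statement refers to the coefficients. It holds because $c^4\phi^8P_g=(\phi/\phi(x_i))^8P_{r_i^{-2}g}$.

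We fix $c$ so small that $\frac12\leq w_l/w_i\leq2$ for $l\sim i$ and that the proof of Lemma \ref{L2} applies. We call a family of objects on the charts \emph{uniformly smooth} if it is bounded in each $C^j$ independently of $i$. The transition maps are uniformly smooth, and so are $q_0^{\pm1}$, $(w/w_i)^{\pm1}$ and $\phi^8r_i^{-4}$. Choose uniformly smooth functions $\psi_i$, compactly supported in the ball $B_2$ of the $i$th chart, with $\sum\psi_i^2=1$ on $D$.

For a function $v$ and a distribution $E$ on $D$, define
\begin{align*}
\|v\|_i&=\|v\|_{W^{2,2n}(D_i)},\\
\|E\|_i^*&=\sup\big\{|\langle E,\omega\rangle|:\omega\in C_c^\infty(D_i),\ \|\omega\|_{W^{2,2n/(2n-1)}}\leq1\big\},\\
|E|_{k,i}&=\sup\big\{|\langle E,\omega\rangle|:\omega\in C_c^\infty(D_i),\ \|\omega\|_{C^k}\leq1\big\}.
\end{align*}
Thus $\|\cdot\|_i^*$ is the $W^{-2,2n}$ norm. We have $\|v\|_{C^1(D_i)}\leq C\|v\|_i$ and
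\[
|E|_{2,i}\leq C\|E\|_i^*\leq C'\|E\|_{L^\infty(D_i)}.
\]
For $\delta>0$ let
\[
\mathcal V_\delta=\{v:\ \|v\|_i\leq\delta w_i\text{ for all }i\}.
\]
This set is complete for the distance $\sup_i\|v-v'\|_i$. Because $w_i\to0$, convergence in $\mathcal V_\delta$ is the same as convergence on each $D_i$.

\subsection{Analysis of the linearized operator}
The operator $L$ need not be invertible. With the second unknown $\tau$, however, we always have a right inverse, and its second component is smoothing.

\begin{lemma}\label{L2}
There are linear operators $H$ and $S$ on distributions on $D$, and constants $K_j\geq1$, such that
\begin{equation}\label{inv}
L(HE)-\kappa w^2q_0\,SE=-E
\end{equation}
and, for all $i$ and all $j,k\geq0$,
\begin{equation}\label{HS}
\|HE\|_i\leq C\max_{l\sim i}\|E\|_l^*,\qquad
\|SE\|_{C^j(D_i)}\leq K_jK_k\,w_i^{-2}\max_{l\sim i}|E|_{k,l}.
\end{equation}
\end{lemma}

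\begin{proof}
Regard $B_4$ as a subset of the flat torus $\mathbb R^n/(10\mathbb Z)^n$. Fix $\xi\in C_c^\infty(B_4)$ with $0\leq\xi\leq1$ and $\xi=1$ on $B_3$. Using the $i$th chart, define on the torus
\[
L_i=\xi L+c^{-4}(1-\xi)(\Delta_{g_E}^2+1).
\]
By \eqref{unif}, $c^4L_i$ is close to $\Delta_{g_E}^2+(1-\xi)$, which is positive and hence invertible. So for small fixed $c$, the $L_i$ lie in a $C^\infty$-compact family of invertible elliptic operators. Their inverses are therefore bounded uniformly in $i$ from $W^{k-4,s}$ to $W^{k,s}$, for each $k\in\mathbb Z$ and $1<s<\infty$.

Let $\chi_i$ be, in the $i$th chart, a fixed function in $C_c^\infty(B_3)$ equal to $1$ on $B_{5/2}$. Put $v_i=L_i^{-1}(\psi_i^2E)$ and
\[
HE=-\sum_i\chi_iv_i,\qquad SE=-\frac1{\kappa w^2q_0}\sum_i[L,\chi_i]v_i .
\]
Since $L(\chi_iv_i)=\psi_i^2E+[L,\chi_i]v_i$, we obtain \eqref{inv}. The bound for $H$ is the case $k=2$, $s=2n$ of the uniform bounds.

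By Sobolev embedding, $\psi_i^2E$, and hence $v_i$, is bounded in $W^{-k-n,2}$ by $C_k|E|_{k,i}$. Moreover $L_iv_i=0$ outside $\overline{B_2}$, while the coefficients of $[L,\chi_i]$ are supported in $B_3\setminus B_{5/2}$. Interior elliptic estimates therefore give the bound for $S$ with some constant $C_{j,k}$ in place of $K_jK_k$. Finally, set
\[
K_j=\max\big(\{1\}\cup\{C_{j',k'}:j',k'\leq j\}\big).
\]
Then $C_{j,k}\leq K_{\max(j,k)}\leq K_jK_k$.
\end{proof}

Let $\delta_0=1/(2K_0)$. For $0<\delta\leq\delta_0$ put
\[
\mathcal T_\delta=\{\tau\in C^\infty(D):\ \|\tau\|_{C^j(D_i)}\leq\delta K_j\text{ for all }i,j\}.
\]
This is a compact convex subset of the Fr\'echet space $C^\infty(D)$. Its elements satisfy $|\tau|\leq\frac12$.

\subsection{The oscillating metric}\label{osc}
Fix a smooth $1$-periodic function $\Theta$ with
\[
\int_0^1\Theta=0,\qquad\int_0^1(\Theta'')^2=1 .
\]
We may take $\Theta''$ supported in a set of arbitrarily small measure. Since $p<2$, H\"older's inequality then makes $\|\Theta''\|_{L^p(0,1)}$ as small as we wish. From now on, constants may depend on $\Theta$ unless we say otherwise. They do not depend on the chart, on $\tau\in\mathcal T_{\delta_0}$, or on the frequencies introduced below.

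Let $t_l$ be the first coordinate of the $l$th chart. Apply the Gram--Schmidt process for $g$ to the first three coordinate differentials, obtaining $\alpha_l^1=dt_l/|dt_l|$, $\alpha_l^2$ and $\alpha_l^3$. The tensors
\[
\Sigma_l=\tfrac12\psi_l\,(\alpha_l^2\otimes\alpha_l^2-\alpha_l^3\otimes\alpha_l^3)
\]
satisfy
\begin{equation}\label{TT}
\tr_g\Sigma_l=0,\qquad\Sigma_l(\nabla t_l,\cdot)=0,\qquad2|\Sigma_l|^2=\psi_l^2 .
\end{equation}
For $\tau\in\mathcal T_{\delta_0}$ and frequencies $\lambda_l\geq1$, put $a=\sqrt{q(1+\tau)}$ and
\begin{equation}\label{h}
h=h(\tau)=\sum_lh_l,\qquad h_l=-2(n-2)\,\frac{\Theta(\lambda_lt_l)}{\lambda_l^2}\,\frac{a}{|dt_l|^2}\,\Sigma_l .
\end{equation}
These formulas are invariant under the rescaling
\begin{equation}\label{resc}
(g,h,\Sigma_l,a,f)\longmapsto(r_i^{-2}g,\ r_i^{-2}h,\ r_i^{-2}\Sigma_l,\ r_i^2a,\ r_i^4f).
\end{equation}
After this rescaling, $g$, $f$, $\Sigma_l$, $|dt_l|^{\pm1}$ and $a/w_i$ are uniformly smooth on $D_i$, wherever they are defined. For $a$ this follows from
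\[
r_i^2a=c^2(\phi(x_i)/\phi)^4\,w\sqrt{q_0(1+\tau)}.
\]

We now choose the frequencies. They must grow towards $\partial D$ fast enough to make the terms linear in $h$ negligible, and slowly enough to keep $h$ smooth on $X$. Define
\[
\Gamma h=\frac d{ds}\Big|_{s=0}\kappa\phi^8(Q_{g+sh}-f)\frac{dV_{g+sh}}{dV_g}.
\]
After the rescaling \eqref{resc}, $\Gamma$ is a fourth-order linear differential operator with uniformly smooth coefficients. In $\langle\Gamma h_l,\omega\rangle$, move $\Gamma$ onto $\omega$ and integrate by parts $k$ times in $t_l$. Since $\Theta$ has periodic primitives of all orders, we get constants $K_k'\geq1$, independent of the frequencies, such that
\begin{equation}\label{lin}
|\Gamma h_l|_{k+4,i}\leq K_k'\,w_l\,\lambda_l^{-k}\qquad\text{for all }i,\ l\text{ and }k\geq1.
\end{equation}
Set
\[
\Lambda_l=2\inf_{k\geq1}\big(K_{k+4}K_k'/w_l\big)^{1/k}\geq2 .
\]
The definition gives three properties at once:

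\smallskip
\noindent (a) for each $l$ there is $k\geq1$ with $K_{k+4}K_k'\Lambda_l^{-k}\leq w_l$;\\
(b) for each $k\geq1$ there is $C_k$ with $\Lambda_l\leq C_kw_l^{-1/k}$ for all $l$;\\
(c) $\frac12\leq\Lambda_l/\Lambda_i\leq2$ whenever $l\sim i$.

\smallskip
\noindent Choose labels $\iota(l)\in\{1,\dots,m\}$ such that distinct indices $l\sim i$ get different labels. For a large parameter $\lambda$, let
\[
\lambda_l=\lambda^{\iota(l)}\Lambda_l .
\]
By (c), if $l\sim i$ and $l\neq i$, the ratio of the smaller of $\lambda_l,\lambda_i$ to the larger is at most $2/\lambda$. By (b), we have $|\nabla^jh|_g\leq C_{j,\lambda}\,r_i^{-j}w_i^{1/2}$ on $D_i$ for every $j$, and this tends to zero at $\partial D$. So $h$, extended by zero, is smooth on $X$.

For large $\lambda$, the tensor $g+h$ is a metric by \eqref{hsize} below. Let $\vartheta=dV_{g+h}/dV_g$, and define an operator $\mathcal E_\tau$ and a function $E_\tau$ by
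\begin{align*}
\mathcal E_\tau&=\phi^8\big(\vartheta P_{g+h}-P_g+\kappa a^2\big),\\
E_\tau&=\mathcal E_\tau1-\kappa\phi^8(\vartheta-1)f=\kappa\phi^8\big(\vartheta(Q_{g+h}-f)-(Q_g-f)+a^2\big).
\end{align*}

\begin{lemma}\label{L3}
There is a constant $C$ such that, for all large $\lambda$, all $\tau\in\mathcal T_{\delta_0}$ and all $i$ and $j$,
\begin{gather}
\|\mathcal E_\tau u\|_i^*\leq C\lambda^{-1}w_i\|u\|_i,\qquad\|\vartheta-1\|_{C^0(D_i)}\leq C\lambda^{-1}w_i,\label{E1}\\
|E_\tau-\Gamma h|_{2,i}\leq C\lambda^{-1}w_i^2,\label{E2}\\
\|S\Gamma h\|_{C^j(D_i)}\leq C\lambda^{-1}K_j.\label{E3}
\end{gather}
\end{lemma}

\begin{proof}
We start with \eqref{E3}. At most $m^2$ of the terms $S\Gamma h_l$ are nonzero on $D_i$, and for these $w_l\leq4w_i$. For each of them take $k$ as in (a). Then \eqref{HS} and \eqref{lin} give
\[
\|S\Gamma h_l\|_{C^j(D_i)}\leq K_jK_{k+4}K_k'\,w_i^{-2}w_l\,\lambda_l^{-k}\leq16K_j\lambda^{-1}.
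\]

For the other estimates we work on $D_i$ after the rescaling \eqref{resc}, keeping the same letters. The factor $\phi^8$ becomes the uniformly smooth function $\phi^8r_i^{-4}$, which we absorb in the test function. From \eqref{h},
\begin{equation}\label{hsize}
\|h\|_{C^1}\leq C\lambda^{-1}w_i,\qquad\|h\|_{C^2}\leq Cw_i,
\end{equation}
and
\begin{equation}\label{hess}
\nabla^2h=-2(n-2)\,a\sum_l\Theta''(\lambda_lt_l)\,\alpha_l^1\otimes\alpha_l^1\otimes\Sigma_l+O(\lambda^{-1}w_i).
\end{equation}
In particular the bound for $\vartheta$ holds. Up to an error $O(\|h\|_{C^1})$, the difference $\ric_{g+h}-\ric_g$ has components
\[
\tfrac12\big(\nabla^s\nabla_jh_{ks}+\nabla^s\nabla_kh_{js}-\nabla_j\nabla_k\tr h-\Delta h_{jk}\big).
\]
By \eqref{TT} and \eqref{hess}, only the last term contributes to leading order, and its leading part is trace free. With $Z=a\sum_l\Theta''(\lambda_lt_l)\Sigma_l$, we conclude that
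\begin{equation}\label{AJ}
A_{g+h}=A_g+Z+O(\lambda^{-1}w_i),\qquad J_{g+h}=J_g+O(\lambda^{-1}w_i).
\end{equation}

For a tensor $\Xi$ and a function $\xi$ with compact support in $D_i$, we claim that
\begin{equation}\label{avg}
\Big|\int\langle Z,\Xi\rangle\Big|\leq\frac{Cw_i}\lambda\|\Xi\|_{W^{1,1}},\qquad
\Big|\int(2|Z|^2-a^2)\,\xi\Big|\leq\frac{Cw_i^2}\lambda\|\xi\|_{W^{1,1}}.
\end{equation}
The first bound follows from one integration by parts in each term. For the second, \eqref{TT} gives
\begin{align*}
2|Z|^2-a^2={}&a^2\sum_l\psi_l^2\big(\Theta''(\lambda_lt_l)^2-1\big)\\
&+2a^2\sum_{l\neq l'}\Theta''(\lambda_lt_l)\Theta''(\lambda_{l'}t_{l'})\langle\Sigma_l,\Sigma_{l'}\rangle .
\end{align*}
The function $(\Theta'')^2-1$ has a periodic primitive, so one integration by parts gains $\lambda^{-1}$ in the first sum. In each term of the second sum we integrate the factor with the higher frequency. When the derivative falls on the other oscillating factor, we still gain the ratio of the two frequencies, which is at most $2/\lambda$. This proves \eqref{avg}.

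Now subtract the identities \eqref{weak} for $g+h$ and for $g$. By \eqref{hsize} and \eqref{AJ}, the pairing $\langle(\vartheta P_{g+h}-P_g+\kappa a^2)u,\omega\rangle$ equals
\[
-\int\Big\{4Z(\nabla u,\nabla\omega)+\kappa\big(4\langle A_g,Z\rangle+2|Z|^2-a^2\big)u\omega\Big\}\,dV_g
\]
up to an error at most $C\lambda^{-1}w_i\|u\|_i\|\omega\|_{W^{2,2n/(2n-1)}}$. By H\"older's inequality, the $W^{1,1}$ norms of $\nabla u\otimes\nabla\omega$ and $u\omega$ are at most $C\|u\|_i\|\omega\|_{W^{2,2n/(2n-1)}}$. So \eqref{avg} yields \eqref{E1}.

For \eqref{E2}, use \eqref{weak} with $u=1$ to write $\int\omega(Q_{g+h}-f)\,dV_{g+h}$ as
\[
\int\Big\{-J_{g+h}\Delta_{g+h}\omega+\Big(\frac n2J_{g+h}^2-2|A_{g+h}|_{g+h}^2-f\Big)\omega\Big\}\,dV_{g+h}.
\]
The integrand is a polynomial of degree two in $\nabla^2h$. Its coefficients are smooth in $(h,\nabla h)$ and linear in the $2$-jet of $\omega$. Expand it about $h=0$. The terms of order zero and one in $h$ give the contributions of $Q_g-f$ and $\Gamma h$. By the computation leading to \eqref{AJ}, the term quadratic in $\nabla^2h$, with its coefficients evaluated at $(h,\nabla h)=0$, is
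\[
-2|Z|^2\omega+O(\lambda^{-1}w_i^2)|\omega|.
\]
All remaining terms are at most $C\|h\|_{C^1}\|h\|_{C^2}\|\omega\|_{C^2}\leq C\lambda^{-1}w_i^2\|\omega\|_{C^2}$. Adding $\int a^2\omega$ and using the second bound in \eqref{avg}, we obtain \eqref{E2}.
\end{proof}

\subsection{Proof of Proposition \ref{p3}}\label{fix}
By \eqref{conf}, the equation to be solved on $D$ is
\begin{equation}\label{eqN}
\mathbf N_\tau[v]:=\phi^8\vartheta\big(P_{g+h}(1+v)-\kappa f(1+v)^\sigma\big)=0 .
\end{equation}
Since $(P_g-\kappa q)1=\kappa f$ and $\phi^8a^2=\phi^8q+w^2q_0\tau$, we have
\begin{equation}\label{split}
\mathbf N_\tau[v]=Lv-\kappa w^2q_0\tau+\mathbf q_\tau[v],
\end{equation}
where
\begin{align*}
\mathbf q_\tau[v]={}&E_\tau+\mathcal E_\tau v-\kappa w^2q_0\tau v-\kappa\phi^8f\big((1+v)^\sigma-1-\sigma v\big)\\
&-\kappa\phi^8(\vartheta-1)f\big((1+v)^\sigma-1\big).
\end{align*}
By \eqref{inv} and \eqref{split}, it suffices to solve the system
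\begin{equation}\label{sys}
v=H\mathbf q_\tau[v],\qquad\tau=S\mathbf q_\tau[v].
\end{equation}

\begin{lemma}\label{L4}
If $\lambda$ is large and $\delta=\lambda^{-1/2}$, then \eqref{sys} has a solution $(v,\tau)\in\mathcal V_\delta\times\mathcal T_\delta$.
\end{lemma}

\begin{proof}
Let $\tau\in\mathcal T_\delta$ and $v,v'\in\mathcal V_\delta$. On $D_i$ we have $|\tau|\leq C\delta$ and $|v|+|v'|\leq C\delta w_i$. Together with \eqref{E1}, this gives
\begin{equation}\label{qest}
\|\mathbf q_\tau[0]\|_i^*\leq C\delta^2w_i,\qquad
\|\mathbf q_\tau[v]-\mathbf q_\tau[v']\|_i^*\leq C\delta w_i\|v-v'\|_i .
\end{equation}
By \eqref{HS}, $\|H\mathbf q_\tau[v]\|_i\leq C\delta^2w_i$. So for small $\delta$ the map $v\mapsto H\mathbf q_\tau[v]$ sends $\mathcal V_\delta$ to itself, and it is a contraction with constant at most $\frac12$. Let $v_\tau$ be its fixed point.

For fixed $v$ and $\lambda$, the map $\tau\mapsto\mathbf q_\tau[v]$ is continuous in each $\|\cdot\|_i^*$. Hence $\tau\mapsto H\mathbf q_\tau[v]$ is continuous on each chart, and therefore continuous into $\mathcal V_\delta$. As the contraction constant is uniform, $v_\tau$ depends continuously on $\tau$. By \eqref{HS}, the map
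\[
\Phi:\mathcal T_\delta\to C^\infty(D),\qquad\Phi(\tau)=S\mathbf q_\tau[v_\tau],
\]
is then continuous.

Since $\mathbf q_\tau[0]=E_\tau$, the estimate \eqref{E2} and the second estimate in \eqref{qest} give
\[
|\mathbf q_\tau[v_\tau]-\Gamma h|_{2,i}\leq C\delta^2w_i^2 .
\]
Applying \eqref{HS} with $k=2$ and adding \eqref{E3}, we get $\|\Phi(\tau)\|_{C^j(D_i)}\leq C\delta^2K_j$, where $C$ is independent of $i$ and $j$. So for small $\delta$, $\Phi$ maps the compact convex set $\mathcal T_\delta$ to itself. By the Schauder--Tychonoff theorem it has a fixed point $\tau$, and $(v_\tau,\tau)$ solves \eqref{sys}.
\end{proof}

Take $(v,\tau)$ from Lemma \ref{L4} and extend $v$ by zero. Since $|v|\leq C\delta w$, the extension is continuous and $1+v>0$. By \eqref{eqN},
\begin{equation}\label{final}
P_{g+h}v=\kappa\big(f(1+v)^\sigma-Q_{g+h}\big)
\end{equation}
in the sense of distributions on $D$. The right side is continuous on $X$. It vanishes on $X\setminus D$, because $h$ vanishes there with all its derivatives.

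Let $\omega\in C^\infty(X)$, and let $\chi$ be a cutoff with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Test \eqref{final} against $\chi(\phi/s)\omega$, putting all derivatives on the test function. The derivatives of $\chi(\phi/s)$ that occur are $O(s^{-4})$, and $|v|\leq Ce^{-1/(4s)}$ on their support. Letting $s\to0$ shows that \eqref{final} holds on all of $X$. Since $g+h$ is a smooth metric on $X$, elliptic regularity gives $v\in C^\infty(X)$. Hence
\[
\tilde g=(1+v)^{\frac4{n-4}}(g+h)
\]
is a smooth metric with $Q_{\tilde g}=f$, and $\tilde g=g$ on $X\setminus D$.

It remains to estimate $\tilde g-g$ in the norms of $(X,g)$. Since $r_i^{-2}w_i$ is bounded and $\sum r_i^n<\infty$, the definition of $\mathcal V_\delta$ and \eqref{hsize} give
\[
\|v\|_{W^{2,2n}(X)}\leq C\delta,\qquad\|h\|_{C^1(X)}\leq C\lambda^{-1}.
\]
By \eqref{hess}, there is $C_0$ independent of $\Theta$ such that
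\[
|\nabla^2h|_g\leq C_0\sum_l\mathbf 1_{D_l}|\Theta''(\lambda_lt_l)|+C\lambda^{-1}.
\]
Using periodicity, the bounded overlap of the $D_l$ and $\sum r_l^n<\infty$, we obtain
\[
\|\nabla^2h\|_{L^p(X)}\leq C_0'\|\Theta''\|_{L^p(0,1)}+C\lambda^{-1},
\]
with $C_0'$ also independent of $\Theta$. First choose $\Theta$ with $\|\Theta''\|_{L^p(0,1)}$ small, and then choose $\lambda$ large. As $W^{2,2n}(X)\subset C^1(X)$, this gives $\|\tilde g-g\|_{C^1}+\|\tilde g-g\|_{W^{2,p}}<\epsilon$. \qed

\subsection{Proofs of Theorems \ref{Thm1} and \ref{Thm2}}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Suppose first that $X$ is closed. Take a function in $C_c^\infty(\Omega)$ equal to $1$ on $\supp(Q_g-f)$, and subtract from it a regular value in $(0,1)$. The resulting function $\phi$ satisfies $\supp(Q_g-f)\subset D$ and $\overline D\subset\Omega$. Apply Proposition \ref{p2} to $g$. Then apply Proposition \ref{p3} to $\hat g$, with an error small enough in terms of $\hat g$. This proves the theorem in this case, with $\tilde g-g$ compactly supported in $\Omega$.

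Next suppose only that $\supp(Q_g-f)$ is compact. Shrink $\Omega$ so that $\overline\Omega$ lies in the interior of a smooth compact domain, and form the double of that domain. Extend $g$ from a neighborhood of $\overline\Omega$ to a metric on the double, and extend $f-Q_g$ by zero. The closed case now applies.

In general, let $\pi:X\to[0,\infty)$ be smooth and proper. For integers $j\geq0$ let $X_j=\{|\pi-j|<1\}$, and let $\zeta_j\in C_c^\infty(X_j)$ be a partition of unity. The sets $X_j$ with $j$ even are disjoint and locally finite. By the previous case, we can change the metric in each of the corresponding sets $X_j\cap\Omega$ so as to add $\zeta_j(f-Q_g)$ to the $Q$-curvature. Starting from the resulting metric, do the same for all odd $j$. The final metric has $Q$-curvature $f$.

Each point is affected at most twice, so the constant $C_n$ is at worst squared. Each change is supported in a compact set, where the $W^{2,p}$ norms of any two metrics are equivalent. So the $j$th change can be made smaller than $2^{-j-2}\epsilon$ in $W^{2,p}(X,g)$.
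\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
The sets $M\setminus B$ and $N\setminus B'$ are disjoint compact subsets of $X=M\#N$. Let $K$ be the union of those on which the metric is prescribed, so that $K$ may be empty. Choose any metric $g$ on $X$ that agrees with the prescribed metrics near $K$. Then $\supp(Q_g-\nu)\subset X\setminus K$. Apply Theorem \ref{Thm2} with $f\equiv\nu$ and $\Omega=X\setminus K$.
\end{proof}

\noindent\textbf{Remark 3.}
The metric constructed in \cite{Lin15} is conformal to $g_1$ on $N$ minus a small ball. Under assumption (ii), Theorem \ref{Thm1} retains this feature without assumption (i). Suppose that $P_{g_1}$ is invertible, and that its Green's function $G$ with pole at the center of $B'$ is positive. Let $g'$ be a smooth metric on $N$, conformal to $g_1$ and equal to $G^{4/(n-4)}g_1$ near $N\setminus B'$. Then $P_{g'}$ is invertible by conformal covariance, and $Q_{g'}=0$ near $N\setminus B'$. For small $t>0$ the implicit function theorem gives a small smooth solution of $P_{g'}v=t\kappa\nu(1+v)^\sigma$. The metric $t^{1/2}(1+v)^{4/(n-4)}g'$ has $Q$-curvature $\nu$ near $N\setminus B'$, so it can serve as the prescribed metric on $N$ in Theorem \ref{Thm1}.

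\medskip
\noindent\textbf{Remark 4.}
On a closed four-manifold the Chern--Gauss--Bonnet formula gives $\int Q_g\,dV_g\leq8\pi^2\chi(X)$. So $S^4\#T^4=T^4$ has no metric of positive $Q$-curvature, and both theorems fail for $n=4$.

To see that $p=2$ is impossible, let $X$ be closed. Suppose that metrics $\tilde g_j$ with $Q_{\tilde g_j}=f$ are uniformly equivalent to $g$ and converge to $g$ in $W^{2,2}$. By \eqref{GN} they also converge in $W^{1,4}$, so $A_{\tilde g_j}\to A_g$ in $L^2$. We can then pass to the limit in \eqref{weak} with $u=1$, which forces $f=Q_g$.

\end{document}
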